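\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\let\phi\varphi
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp asymptotics of the accelerating front in the local cane toads equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cane toads equation is a Fisher-KPP equation in which the diffusivity is a heritable trait. When the trait is unbounded the invasion accelerates, and for local competition the front is known to lie at $(4/3+o(1))t^{3/2}$. Using a factorization that Henderson applied to slowly decaying initial data, we locate the front up to an error that is small compared with its width, and we prove convergence to the critical traveling wave. The position is $\frac43t^{3/2}-\kappa\sqrt t\log t+c\sqrt t+o(\sqrt t)$, with $\kappa=5/2$ for compactly supported data and $\kappa=2$ for front-like data. In the second case we express $c$ through the Bramson shift of a one-dimensional problem.
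\end{abstract}

\section{Introduction}

We consider the local cane toads equation
\begin{equation}\label{e_toads}
\begin{cases}
u_t=\theta u_{xx}+u_{\theta\theta}+f(u), & t>0,\ (x,\theta)\in\Omega=\R\times(\theta_*,\infty),\\
u_\theta(t,x,\theta_*)=0,\qquad u(0,\cdot)=u_0,
\end{cases}
\end{equation}
where $\theta_*>0$ and $f$ is a Fisher-KPP non-linearity such as $u(1-u)$. Here $u$ is the density of individuals with position $x$ and motility $\theta$, and the diffusion in $\theta$ represents mutations. Models of this type were proposed in \cite{BCMV,BCMetal} to explain why the invasion of Australia by cane toads has been speeding up: the most motile individuals collect at the front and reproduce there.

The formal analysis of \cite{BCMetal} predicted that the population spreads like $t^{3/2}$. Berestycki, Mouhot and Raoul \cite{BMR} and Bouin, Henderson and Ryzhik \cite{BHR1} proved this. For \eqref{e_toads}, the front
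\[
X_m(t)=\sup\{x:\ u(t,x,\theta)\ge m\text{ for some }\theta\},\qquad m\in(0,1),
\]
satisfies $X_m(t)=(4/3+o(1))t^{3/2}$. The front has width of order $\sqrt t$, so this does not describe the solution near it. For the classical Fisher-KPP equation, Bramson's theorem \cite{Bramson} gives the position up to $o(1)$ and the limiting profile. To our knowledge, no counterpart has been available for \eqref{e_toads}, and even the order of the second term in $X_m(t)$ was unknown.

We prove such a counterpart. We determine the next two terms of $X_m(t)$, for both localized and front-like data, and we show that the solution converges to the critical traveling wave in a variable adapted to the equation. The method comes from Henderson's study of another accelerating front, the one generated by slowly decaying data \cite{Henderson}. There the solution is compared with products of two factors. One carries the full non-linearity, and the other solves a drift-diffusion equation and is shown to be close to $1$ by the Feynman-Kac formula.

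\section{Main results}\label{s_results}

We assume that $f\in C^2([0,1])$ and
\begin{equation}\label{e_f}
f(0)=f(1)=0,\qquad f>0\text{ on }(0,1),\qquad f'(0)=1,\qquad f(s)/s\text{ is non-increasing}.
\end{equation}
Let $\phi$ be the critical traveling wave, that is, the decreasing solution of
\[
\phi''+2\phi'+f(\phi)=0,\qquad \phi(-\infty)=1,\qquad \phi(y)\sim ye^{-y}\ \text{ as }y\to\infty .
\]
The initial datum is measurable, takes values in $[0,1]$, and vanishes for large $\theta$.

For $x\in\R$ and $\theta>0$, define $Z=Z(x,\theta)\in\R$ and $r=r(x,\theta)$ by
\begin{equation}\label{e_r}
\tfrac13Z^3+\theta Z=x,\qquad r=\theta+Z^2 .
\end{equation}
The function $r$ plays the role of the distance to the origin in the metric $\theta^{-1}dx^2+d\theta^2$. To leading order, a localized population occupies $\{r<2t\}$. The rightmost point of this set is $(x,\theta)=(\frac43t^{3/2},t)$.

\subsection{The localized case}

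We call $u_0$ \emph{localized} if it has compact support and is not almost everywhere zero. For $\eps>0$ let $\Sigma_\eps=\{(x,\theta)\in\Omega:\theta\ge\eps r\}$.

\begin{thm}\label{t_local}
Assume \eqref{e_f} and let $u_0$ be localized. There is $s_\infty\in\R$ such that, for every $\eps>0$,
\[
\lim_{t\to\infty}\ \sup_{\Sigma_\eps\cap\{r\ge 2t-\sqrt t\}}\Big|u(t,x,\theta)-\phi\Big(r-2t+\frac52\log t-s_\infty\Big)\Big|=0 .
\]
\end{thm}

The coefficient $5/2$ is that of the Fisher-KPP equation in $\R^3$, although $\Omega$ is two-dimensional. Moreover, $s_\infty$ is a single number. In $\R^N$ the corresponding shift is a function of the direction \cite{RRR}.

\subsection{The front-like case}

We call $u_0$ \emph{front-like} if it vanishes for $x>0$ and if $u_0(x,\theta)\to u_-(\theta)$ uniformly as $x\to-\infty$, where $u_-$ is not almost everywhere zero. Let $U(t,\theta)$ be the solution of \eqref{e_toads} with datum $u_-$. After an even reflection about $\theta_*$, it solves the classical Fisher-KPP equation on the line. By Bramson's theorem \cite{Bramson}, there is a shift $s_1\in\R$ such that
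\begin{equation}\label{e_bramson}
U\big(t,\,2t-\tfrac32\log t+y\big)\to\phi(y-s_1)\qquad\text{as }t\to\infty,\text{ for every }y\in\R .
\end{equation}
Let $\Sigma^+_\eps=\{(x,\theta)\in\Omega: x>0,\ \eps r\le\theta\le(1-\eps)r\}$.

\begin{thm}\label{t_front}
Assume \eqref{e_f}, let $u_0$ be front-like, and set $s_\infty=s_1-\log(2\sqrt\pi)$. For every $\eps\in(0,1/2)$,
\[
\lim_{t\to\infty}\ \sup_{\Sigma^+_\eps\cap\{r\ge 2t-\sqrt t\}}\Big|u(t,x,\theta)-\phi\Big(r-2t+\frac32\log t+\log Z-s_\infty\Big)\Big|=0 .
\]
\end{thm}

The two theorems give the position and the shape of the tip of the invasion.

\begin{cor}\label{c_level}
Let $\kappa=5/2$ if $u_0$ is localized and $\kappa=2$ if $u_0$ is front-like. For every $m\in(0,1)$,
\[
X_m(t)=\frac43t^{3/2}-\kappa\sqrt t\,\log t+\big(s_\infty+\phi^{-1}(m)\big)\sqrt t+o(\sqrt t).
\]
Moreover, locally uniformly in $(\xi,\eta)\in\R^2$,
\[
u\big(t,\ X_m(t)+\xi\sqrt t,\ t+\eta\sqrt t\big)\to\phi\big(\phi^{-1}(m)+\xi+\tfrac12\eta^2\big).
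\]
\end{cor}

Thus the individuals at the tip have motility $t+O(\sqrt t)$. The tips generated by localized and by front-like data separate by $\frac12\sqrt t\log t+O(\sqrt t)$, which is much more than their width.

\begin{rem}
The sectors exclude the part of the front where $\theta=o(t)$ and, for front-like data, the part where $x\le o(t^{3/2})$. Neither part affects $X_m(t)$. We do not treat the non-local model, in which $f(u)$ is replaced by $u(1-\int u\,d\theta)$. There the competition changes even the leading constant \cite{CHMTD}.
\end{rem}

\subsubsection*{Related work}

The closest results are those of \cite{BMR,BHR1} quoted above, and those of Henderson, Perthame and Souganidis \cite{HPS}, who found the leading order for general unbounded diffusivities. All of them locate the front up to a factor $1+o(1)$. The function $r$ appears in the solution $r^2/4t$ of the Hamilton-Jacobi equation used in \cite{BCMetal,BHR1}. When the trait is bounded the front has finite speed, and its logarithmic delay was found in \cite{BHR2}.

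For the classical equation, the delay is due to Bramson \cite{Bramson} and, in $\R^N$, to G\"artner \cite{Gartner}. The direction-dependent shift was obtained by Roquejoffre, Rossi and Roussier-Michon \cite{RRR}. We borrow three ideas from this literature: Brownian bridges conditioned to stay ahead of the front \cite{Bramson}, the linear problem with a moving Dirichlet boundary \cite{HNRR}, and matching with the wave at a small power of $t$ ahead of the front \cite{NRR}.

In \cite{Henderson}, which sharpens the results of Hamel and Roques \cite{HamelRoques}, the non-linear factor is a spatially periodic solution and the linear factor is controlled by the flatness of $u_0$. Here the non-linear factor is a traveling wave in the variable $r$, and flatness has to be produced by the dynamics. This rests on the identity $(\theta\partial_x^2+\partial_\theta^2)r=2/r$. It makes the radial part of the underlying diffusion autonomous, while the angular part forgets the direction of the terminal point.

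\subsubsection*{Plan of the paper}

In Section~\ref{s_wave} we deduce the main results from an upper bound and from the asymptotics of $u$ at distance $t^{1/3}$ ahead of the front. In Section~\ref{s_shift} we reduce these two statements to two lemmas about linear equations, and we identify the shift. The lemmas are proved in Sections~\ref{s_linear} and~\ref{s_super}.

\subsubsection*{Notation}

We write $L=\theta\partial_x^2+\partial_\theta^2$, $\langle\nabla v,\nabla w\rangle=\theta v_xw_x+v_\theta w_\theta$, $|\nabla v|^2=\langle\nabla v,\nabla v\rangle$, and $z=r-2t$. We set $g(s)=1-f(s)/s$, which is non-decreasing and satisfies $0\le g(s)\le\min\{1,Cs\}$. Positive constants $c,C$ do not depend on time, but may depend on $f,\theta_*,u_0,\eps$. Equations posed in $\Omega$ carry the Neumann condition. The maximum principle holds for bounded solutions, because $e^{Ct}(1+x^2+(\theta-\theta_*)^2)$ is a super-solution.

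\section{Convergence to the traveling wave}\label{s_wave}

We first write $L$ in polar form.

\begin{lem}\label{l_polar}
Let $p=2Z/r$ and $q=2\theta/r-1\in(-1,1]$. Then
\[
r_x=p,\quad r_\theta=q,\quad p_x=\frac{2q}{r^2},\quad |\nabla r|^2=1,\quad Lr=\frac2r,\quad \frac\theta r=1-\frac{p^2r}4 .
\]
The pair $(r,p)$ is a system of coordinates on $\{\theta>0\}$, in which
\begin{equation}\label{e_polar}
L=\partial_r^2+\frac2r\partial_r+a\,\partial_p^2-\frac{2p}{r^2}\partial_p,\qquad a=\frac4{r^3}\Big(1-\frac{p^2r}4\Big).
\end{equation}
\end{lem}

\begin{proof}
Differentiating \eqref{e_r} gives $Z_x=1/r$ and $Z_\theta=-Z/r$, and hence the first three formulas. It also gives $Z_{xx}=-2Z/r^3$ and $Z_{\theta\theta}=2\theta Z/r^3$. Thus
\[
LZ=0,\qquad |\nabla Z|^2=1/r,\qquad\langle\nabla Z,\nabla r\rangle=Z/r .
\]
It follows that $|\nabla r|^2=1$, $Lr=2|\nabla Z|^2=2/r$, and $L(1/r)=0$. For $p=2Z/r$ we then find $\langle\nabla r,\nabla p\rangle=0$, $|\nabla p|^2=4\theta/r^4$, and $Lp=-2p/r^2$. Finally, $(r,p)$ determines $Z=pr/2$, $\theta=r-Z^2$, and $x$.
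\end{proof}

Next we state the two estimates on which the proof depends. For $t\ge e$, set
\[
B(t,r)=t^{-5/2}(z^++\log t)e^{-z}.
\]
This function decreases in $r$, and
\begin{equation}\label{e_B}
B(t,r')\le2e^{-(r'-r)/2}B(t,r)\qquad\text{for }r'\ge r .
\end{equation}

\begin{lem}\label{l_apriori}
Let $t$ be large. If $u_0$ is localized, then $u\le CB(t,r)$ in $\Omega$. If $u_0$ is front-like and $r_+=\theta+(Z^+)^2$, then
\[
u\le C\,\frac{1+r_+}{1+Z^+}\,B(t,r_+)\qquad\text{and}\qquad U\le C(1+\theta)B(t,\theta).
\]
\end{lem}

To treat both cases together, let $\mu=\frac52\log t$ and $\Gamma_\eps=\Sigma_\eps$ in the localized case. In the front-like case, let $\mu=\frac32\log t+\log Z$ and $\Gamma_\eps=\Sigma_\eps^+$.

\begin{prop}\label{p_edge}
There is $s_\infty\in\R$ such that, for every $\eps$, as $t\to\infty$,
\begin{equation}\label{e_edge}
u=(1+o(1))\,z\,e^{-z-\mu+s_\infty}\qquad\text{uniformly on }\Gamma_\eps\cap\{t^{1/3}\le z\le2t^{1/3}\}.
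\end{equation}
In the front-like case we also have, uniformly for $t^{1/3}\le y\le 2t^{1/3}$,
\begin{equation}\label{e_edgeU}
U(t,2t+y)=(2\sqrt\pi+o(1))\,e^{s_\infty}\,t^{-3/2}ye^{-y}.
\end{equation}
\end{prop}

\noindent Both are proved in Section~\ref{s_shift}.

\subsection{An upper bound}\label{ss_upper}

Where $z\ge t^{1/3}$, both functions compared in Theorems~\ref{t_local} and~\ref{t_front} tend to zero uniformly, by Lemma~\ref{l_apriori}. We therefore fix a large time $T$ and a point $P_0=(r_0,p_0)\in\Gamma_\eps$ with $-\sqrt T\le r_0-2T\le T^{1/3}$. All estimates below are uniform in $P_0$. Let $\mu_0$ be the value of $\mu$ at $(T,P_0)$, and write
\[
u=\phi(y)\,w,\qquad y=r-2t+\mu_0-s_\infty .
\]
By Lemma~\ref{l_polar}, the second factor solves
\begin{equation}\label{e_w}
w_t=\mathcal Aw+\Big[g(\phi)-g(\phi w)+\frac2r\frac{\phi'}\phi\Big]w,\qquad \mathcal A=L+2\frac{\phi'}{\phi}\,\partial_r .
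\end{equation}
The function $h=e^y\phi$ satisfies $h''=g(\phi)h\ge0$ and $h(-\infty)=0$. Hence $h'>0$ and $-1<\phi'/\phi<0$. Also $h'/h\to1$ at $-\infty$, so $h'/h\ge c$ for $y\le0$.

Set $Y=\frac32T^{1/3}$ and
\[
Q=\big\{T-T^{3/4}<t\le T,\quad |r-r_0|<T^{9/10},\quad |p-p_0|<T^{-3/5},\quad y<Y\big\}.
\]
For large $T$, the points of $\overline Q$ lie in $\Gamma_{\eps/2}$ and satisfy $T\le r\le3T$ and $\mu=\mu_0+o(1)$. Lemma~\ref{l_apriori} gives $u\le\min\{1,C(y^++\log T)e^{-y}\}$ there. Together with \eqref{e_edge} and $\phi(y)\sim ye^{-y}$, this yields
\begin{equation}\label{e_wbounds}
w\le C\log T\ \text{ on }\overline Q,\qquad w=1+o(1)\ \text{ on }\overline Q\cap\{y=Y\}.
\end{equation}

Let $P_\sigma$ be the diffusion with generator $\mathcal A$, taken at time $T-\sigma$, started from $P_0$. Let $\tau$ be the exit time of $(T-\sigma,P_\sigma)$ from $Q$. We claim that
\begin{equation}\label{e_exit}
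\PP\{y_\tau\ne Y\}\le CT^{-1/12}.
\end{equation}
In $Q$, the coordinate $r$ has bounded drift and quadratic variation $2\,d\sigma$. The coordinate $p$ has drift $O(T^{-5/2})$ and quadratic variation $O(T^{-3})\,d\sigma$. By Doob's inequality, the probability of leaving through the constraint on $r$ or on $p$ is $O(1/T)$. Next, $y_\sigma$ has drift $2/r+2h'/h$. If $F'(y)=1+\log(1+e^y)$, then $F''+(2/r+2h'/h)F'\ge c$ for all $y$. Dynkin's formula gives
\[
c\,\E\tau\le F(Y)-F(y_0)\le CT^{2/3}.
\]
Hence $\PP\{\tau=T^{3/4}\}\le CT^{-1/12}$, which proves \eqref{e_exit}.

Where $w\ge1$, the bracket in \eqref{e_w} is non-positive, because $g$ is monotone. By the It\^o--Tanaka formula, $\max\{w,1\}$ is a submartingale along $(T-\sigma,P_\sigma)$ up to time $\tau$. This is the probabilistic form of the observation in \cite{Henderson} that $\phi\overline w$ is a super-solution whenever $\overline w\ge1$ solves $\overline w_t=\mathcal A\overline w$. Using \eqref{e_wbounds} and \eqref{e_exit}, we obtain
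\[
w(T,P_0)\le\E\max\{w(T-\tau,P_\tau),1\}\le1+o(1)+CT^{-1/12}\log T .
\]

\subsection{A lower bound}\label{ss_lower}

Where $w\le1$, the bracket in \eqref{e_w} is at least $-2/T$. Thus $\min\{w,1\}-2\sigma/T$ is a supermartingale along the same path, and
\[
w(T,P_0)\ge\E\min\{w(T-\tau,P_\tau),1\}-2T^{-1/4}\ge1-o(1).
\]
This proves Theorems~\ref{t_local} and~\ref{t_front} with the constant $s_\infty$ of Proposition~\ref{p_edge}.

It remains to identify that constant for front-like data. We repeat the two bounds for $U$, with $\theta$ in place of $r$, with $\mu=\frac32\log t$, and with \eqref{e_edgeU} in place of \eqref{e_edge}. The variable $p$ and the terms $2/r$ are now absent. The result is \eqref{e_bramson} with the shift $s_\infty+\log(2\sqrt\pi)$. Therefore $s_\infty=s_1-\log(2\sqrt\pi)$. \qed

\subsection{Locating the level sets}

\begin{proof}[Proof of Corollary~\ref{c_level}]
For $x>0$, \eqref{e_r} reads $x=r^{3/2}(\zeta-\frac23\zeta^3)$ with $\zeta=Z/\sqrt r\in(0,1)$. Hence
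\begin{equation}\label{e_tip}
x\le\tfrac{\sqrt2}3\,r^{3/2},\qquad\text{with equality exactly when }\theta=Z^2=r/2 .
\end{equation}
Set $R=2t-\kappa\log t+s_\infty+\phi^{-1}(m)$.

Suppose that $u(t,x,\theta)\ge m$ and $x\ge\frac43t^{3/2}-t^{3/4}$. Lemma~\ref{l_apriori} gives $r\le2t$ for large $t$. It follows that $r\ge2t-O(t^{1/4})$ and $\zeta=2^{-1/2}+o(1)$. In particular $\mu=\kappa\log t+o(1)$ in both cases, and the theorems give $r\le R+o(1)$. Conversely, for each $\delta>0$ they give $u>m$ at the point with $x>0$, $\theta=Z^2$ and $r=R-\delta$, once $t$ is large. By \eqref{e_tip},
\[
X_m(t)=\tfrac{\sqrt2}3(R+o(1))^{3/2},
\]
which is the stated expansion.

Now consider the point with $x=X_m(t)$ and $\theta=Z^2$. There $r=R+o(1)$, $\theta=t+O(\log t)$, $r_x=(1+o(1))t^{-1/2}$, and $r_\theta=0$. Within distance $O(\sqrt t)$ of it, $r_{\theta\theta}=(1+o(1))/t$, while $r_{xx}$ and $r_{x\theta}$ are $O(t^{-3/2})$. Taylor's formula gives
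\[
r\big(X_m(t)+\xi\sqrt t,\ t+\eta\sqrt t\big)=R+\xi+\tfrac12\eta^2+o(1),
\]
and the second assertion follows from the theorems.
\end{proof}

\section{Characterization of the shift}\label{s_shift}

We regard $u$ as a solution of the linear equation
\begin{equation}\label{e_linear}
\psi_t=L\psi+(1-V)\psi,\qquad 0\le V\le1,
\end{equation}
with the locally H\"older potential $V=g(u)$. This lets us split front-like data into localized pieces. Fix a bounded set $D\subset\overline\Omega$, and call $\psi$ \emph{admissible} if it solves an equation of the form \eqref{e_linear}, satisfies $0\le\psi\le1$, and vanishes outside $D$ at $t=0$. We need two lemmas.

\begin{lem}\label{l_super}
There are $t_1$ and $C$, depending only on $D$ and $\theta_*$, such that every admissible $\psi$ satisfies
\[
re^z\psi\le Ct^{-3/2}(z^++\log t)\,e^{-(z^+)^2/8t}\qquad\text{for }t\ge t_1 .
\]
In particular, $\psi\le CB(t,r)$.
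\end{lem}

\begin{lem}\label{l_linear}
Let $\psi_n$ be admissible, with potentials $V_n$. Suppose that $\psi_n(s,\cdot)\to\psi(s,\cdot)>0$ locally uniformly for each $s>0$. Let $t_n\to\infty$, and let $P_n=(r_n,p_n)$ be points with $\inf_n\theta_n/r_n>0$ and $t_n^{1/3}\le z_n\le3t_n^{1/3}$, where $z_n=r_n-2t_n$. Suppose that for every $\eps>0$ there is $K_0$ such that
\begin{equation}\label{e_H}
V_n(s,r,p)\le K_0s^{-9/8}\quad\text{whenever}\quad
\begin{cases}K_0\le s\le t_n,\quad 2s\le r\le3s,\quad\theta\ge\eps r,\\ \operatorname{dist}(p,[0,p_n])\le\sqrt{\log s}/(10s),\end{cases}
\end{equation}
where $[0,p_n]$ is the segment joining $0$ and $p_n$. Then
\[
\psi_n(t_n,P_n)=(\Lambda+o(1))\,t_n^{-5/2}z_ne^{-z_n},
\]
where $\Lambda\in(0,\infty)$ depends only on $\psi$.
\end{lem}

For front-like data and $k=0,1,\dots$, let $\psi_k$ solve \eqref{e_linear} with
\[
V_k(t,x,\theta)=g(u(t,x-k,\theta)),\qquad\psi_k(0,x,\theta)=u_0(x-k,\theta)\mathbf 1_{(-1,0]}(x).
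\]
By uniqueness for the linear equation,
\begin{equation}\label{e_sum}
u(t,x,\theta)=\sum_{k\ge0}\psi_k(t,x+k,\theta).
\end{equation}
In particular the $\psi_k$ are admissible, with a common $D$. By parabolic compactness and uniqueness, $u(t,x-k,\theta)\to U(t,\theta)$ and $\psi_k\to\psi_\infty$ locally uniformly for $t>0$. Here $\psi_\infty>0$ solves \eqref{e_linear} with potential $g(U)$ and datum $u_-(\theta)\mathbf 1_{(-1,0]}(x)$. It is admissible, and
\begin{equation}\label{e_sumU}
U(t,\theta)=\sum_{k\in\mathbb Z}\psi_\infty(t,k,\theta).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l_apriori}]
In the localized case, $u$ is admissible and Lemma~\ref{l_super} applies. In the front-like case, put $Z_k=Z(x+k,\theta)$, so that $Z_k^2\ge(Z^+)^2$. By \eqref{e_sum} and \eqref{e_B},
\[
u\le CB(t,r_+)\sum_{k\ge0}e^{-(Z_k^2-(Z^+)^2)/2}.
\]
The summand is unimodal in $k$, and $dx=(\theta+Z^2)\,dZ$ at fixed $\theta$. The sum is therefore at most
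\[
1+\int_Z^\infty(\theta+\zeta^2)e^{-(\zeta^2-(Z^+)^2)/2}d\zeta\le C\,\frac{1+r_+}{1+Z^+}.
\]
Letting $x\to-\infty$ gives the bound on $U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_edge}]
For localized data, Lemma~\ref{l_apriori} gives $g(u)\le Cs^{-5/2}\log s$ at time $s$ when $r\ge2s$. Thus Lemma~\ref{l_linear} applies to $\psi_n=u$ along any sequence of points in the region of \eqref{e_edge}. This proves \eqref{e_edge} with $e^{s_\infty}=\Lambda$.

Now let $u_0$ be front-like, and let $\Lambda$ be the constant associated with $\psi_\infty$. Take $(x,\theta)\in\Sigma_\eps^+$ with $t^{1/3}\le z\le2t^{1/3}$, so that $c\le p\sqrt t\le C$. Let $(r_k,p_k)$ be the coordinates of $(x+k,\theta)$, and fix a large $K$. For $k\le K/p$, the identities $r_x=p$ and $p_x=2q/r^2$ give
\begin{equation}\label{e_rk}
p_k=p+O(t^{-3/2}),\qquad r_k=r+kp+o(1).
\end{equation}

We check \eqref{e_H} for $V_k$ and the terminal point $(r_k,p_k)$, when $k\le K/p$. Let $(x',\theta')$ be a point as in \eqref{e_H}, with coordinates $r',p',Z'$, and write $r_+(x'-k,\theta')=r'-\Delta$. Then $0\le\Delta\le Z'^2$, and Lemma~\ref{l_apriori} gives
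\begin{equation}\label{e_V}
V_k(s,x',\theta')\le Cs\,B(s,2s-\Delta)=Cs^{-3/2}e^{\Delta}\log s .
\end{equation}
If $|p'|\le\sqrt{\log s}/(5s)$, then $\Delta\le Z'^2\le\frac9{100}\log s$. Otherwise $0<p'\le2p_k$. In that case $r_x\le2Z'/\theta'$ on $[0,x']\times\{\theta'\}$, so
\[
\Delta\le 2kZ'/\theta'=kp'r'/\theta'\le 2kp_k\,r'/\theta'\le CK .
\]
In both cases \eqref{e_V} implies \eqref{e_H}.

The indices with $1/(Kp)\le k\le K/p$ tend to infinity with $t$. By Lemma~\ref{l_linear} and \eqref{e_rk}, their contribution to \eqref{e_sum} is
\[
\Lambda\big(e^{-1/K}-e^{-K}+o(1)\big)\,p^{-1}t^{-5/2}ze^{-z}.
\]
By Lemma~\ref{l_super} and \eqref{e_B}, every term of \eqref{e_sum} is at most $Ct^{-5/2}ze^{-z}e^{-(r_k-r)/2}$. The last factor sums to at most $C/(Kp)$ over $k<1/(Kp)$. For the large indices we use $dx=r\,dr/(2Z)$ and the monotonicity of $Z$ in $x$. For large $t$ this gives
\[
\sum_{k>K/p}e^{-(r_k-r)/2}\le Ce^{-K/2}+\int_{r+K-1}^\infty e^{-(\rho-r)/2}\frac{\rho}{2Z}\,d\rho\le\frac Cp\,e^{-K/2}.
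\]
We let $t\to\infty$ and then $K\to\infty$. Since $1/p=(1+o(1))t/Z$, we obtain \eqref{e_edge} with $e^{s_\infty}=\Lambda$.

Finally, let $\theta=2t+y$ in \eqref{e_sumU}. For $|k|\le Kt$, the point $(k,\theta)$ has $Z=k/(2t)+o(1)$ and $|p|\le CK/t$. The estimate \eqref{e_V} holds for the potential $g(U)$ with $\Delta=Z'^2$. In the region of \eqref{e_H} we now have $Z'^2\le CK^2+\frac1{20}\log s$, so \eqref{e_H} holds. Lemma~\ref{l_linear} gives
\[
\psi_\infty(t,k,\theta)=(\Lambda+o(1))\,t^{-5/2}ye^{-y}e^{-k^2/4t^2}\qquad\text{for }|k|\le Kt .
\]
By Lemma~\ref{l_super} and \eqref{e_B}, the other terms sum to at most $Ct^{-3/2}ye^{-y}\int_{K/3}^\infty(1+\zeta^2)e^{-\zeta^2/2}d\zeta$ for large $t$. Since $\int_\R e^{-k^2/4t^2}dk=2\sqrt\pi\,t$, letting $K\to\infty$ proves \eqref{e_edgeU}.
\end{proof}

\section{The linear problem ahead of the front}\label{s_linear}

We prove Lemma~\ref{l_linear} by a second factorization, this time around the exact solution $e^{-z}/r$ of $\psi_t=L\psi+\psi$. Fix $\eps\in(0,1/2)$ with $\theta_n\ge2\eps r_n$ for all $n$. We mostly drop the index $n$, and we denote the terminal point by $(t,P)$. By \eqref{e_polar}, the function $v=re^z\psi_n$ solves
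\begin{equation}\label{e_v}
v_t=v_{rr}-2v_r+av_{pp}-\frac{2p}{r^2}v_p-Vv
\end{equation}
in the interior of $\Omega$. By Lemma~\ref{l_super}, for $b\ge0$ and $s\ge t_1$,
\begin{equation}\label{e_vbar}
v(s,2s+b,p)\le\overline v(s,b):=Cs^{-3/2}(b+\log s)e^{-b^2/8s}.
\end{equation}
We must show that $\Theta_n=2\sqrt\pi\,t^{3/2}v(t,P)/z$ has a positive finite limit that depends only on $\psi$.

Fix a large time $S$, and take $n$ large depending on $S$. We write $o_S(1)$ for a quantity that tends to zero as $S\to\infty$, uniformly in such $n$.

\subsection{The backward diffusion}

We index paths by the time $s$, which decreases from $t$. Let $z_s$ be a Brownian motion with generator $\partial_z^2$ started from $z$, and put $r_s=2s+z_s$. Until $z_s$ vanishes, let $p_s$ solve, in the variable $\sigma=t-s$,
\begin{equation}\label{e_sde}
dp=-\frac{2p}{r^2}\,d\sigma+\sqrt{2\hat a}\,dW,\qquad \hat a=\frac4{r^3}\max\Big\{\eps,\,1-\frac{p^2r}4\Big\},
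\end{equation}
with $p_t=p_n$, where $W$ is an independent standard Brownian motion. Inside $\Sigma_\eps$ this is the diffusion associated with \eqref{e_v}. The function $\sqrt{\hat a}$ is Lipschitz in $p$, with constant $1/(r\sqrt\eps)$.

Let $M$ be the martingale part of $p$, stopped when $z_s$ vanishes, and let $M_s^*=\max_{[s,t]}|M|$. Since $r_s\ge2s$, the quadratic variation of $M$ on $[s,t]$ is at most $1/(2s^2)$. The drift in \eqref{e_sde} is linear and restoring. Variation of constants and the exponential martingale inequality therefore give
\begin{equation}\label{e_M}
\operatorname{dist}(p_s,[0,p_t])\le2M_s^*,\qquad\PP\{M_s^*\ge\lambda/s\mid z_\cdot\}\le2e^{-\lambda^2}.
\end{equation}
We also have $2tp_t^2\le4(1-2\eps)$. Hence, if $0<z_s\le\eps s$,
\begin{equation}\label{e_sector}
|p_s|\sqrt{r_s}\le2\sqrt{1-3\eps/2}+2\sqrt{3s}\,M_s^* .
\end{equation}
The boundary $\{\theta=\eps r\}$ is the set $\{|p|\sqrt r=2\sqrt{1-\eps}\}$. So such a path can reach it at time $s$ only if $M_s^*\ge c/\sqrt s$.

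Let $\tau$ be the largest $s\in(S,t]$ at which $z_s=0$, or $z_s=\eps s$, or $\theta_s=\eps r_s$. Set $\tau=S$ if there is no such time. For large $S$, the stopped path stays in a compact subset of $\Omega$. The Feynman-Kac formula gives
\begin{equation}\label{e_FK}
v(t,P)=\E\Big[v(\tau,r_\tau,p_\tau)\exp\Big(-\int_\tau^tV\,ds\Big)\Big].
\end{equation}

\subsection{Controlling the lateral boundary}

We show that the event $\{\tau>S\}$ contributes $o_S(1)$ to $\Theta_n$. The Dirichlet heat kernel on the half-line is
\begin{equation}\label{e_kernel}
H(\sigma;z,b)=\frac{e^{-(z-b)^2/4\sigma}}{\sqrt{4\pi\sigma}}\big(1-e^{-zb/\sigma}\big)\le\frac{zb}{2\sqrt\pi\,\sigma^{3/2}} .
\end{equation}

The time $s$ at which $z_s$ first vanishes has density at most $Cz(t-s)^{-3/2}$. By \eqref{e_vbar}, the contribution of $\{\tau>S,\ z_\tau=0\}$ to \eqref{e_FK} is at most
\[
Czt^{-3/2}\int_S^{t/2}s^{-3/2}\log s\,ds+Ct^{-3/2}\log t=o_S(1)\,zt^{-3/2}.
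\]

For the other two exits, suppose that $\tau\in(j-1,j]$ with $j$ an integer. If $j\le t/2$, then $z_s>0$ on $[j,t]$ and $z_j\le\eps j$. This event depends only on $z_\cdot$, and by \eqref{e_kernel} it has probability at most $Cj^2zt^{-3/2}$. If $j>t/2$, the same bound holds for any event. If $z_\tau=\eps\tau$, then $v\le Ce^{-cj}$ at the exit point. If $\theta_\tau=\eps r_\tau$, then $v\le C$ and $M^*_{j-1}\ge c/\sqrt j$. By \eqref{e_M}, the latter has conditional probability at most $2e^{-cj}$ given $z_\cdot$. These exits thus contribute at most
\[
Czt^{-3/2}\sum_{j\ge S}j^2e^{-cj}=o_S(1)\,zt^{-3/2}.
\]

\subsection{The main term}

Let $\PP^b$ be the law of the path conditioned on $z_s>0$ on $[S,t]$ and $z_S=b$. Under $\PP^b$, the path $z_\cdot$ is a three-dimensional Bessel bridge, and $p_\cdot$ still solves \eqref{e_sde}. We have shown that
\begin{equation}\label{e_main}
\Theta_n=\int_0^\infty\omega_n(b)\,\E^b\Big[v(S,2S+b,p_S)\,e^{-\int_S^tV ds};\ \tau=S\Big]db+o_S(1),
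\end{equation}
where the error term is non-negative and $\omega_n(b)=2\sqrt\pi\,t^{3/2}H(t-S;z,b)/z$. Since $z=o(\sqrt t)$, we have $\omega_n(b)\to b$, and $\omega_n(b)\le2b$ for large $n$. Also
\begin{equation}\label{e_UI}
\int_0^\infty b\,\overline v(S,b)\,db\le C,\qquad\int_{\eps S/2}^\infty b\,\overline v(S,b)\,db=o_S(1).
\end{equation}

Consider the event
\[
G=\Big\{z_s<\eps s\ \text{ and }\ M^*_s\le\frac{\sqrt{\log s}}{20s}\ \text{ for all }s\in[S,t]\Big\}.
\]
We claim that $\PP^b(G)=1-o_S(1)$, uniformly for $b\le\eps S/2$. Indeed, $z_\cdot$ is the modulus of a mixture of Brownian bridges in $\R^3$. Thus $z_s\le b+zs/t+|\beta_s|$, where $\beta$ is a Brownian bridge from $0$ to $0$ on $[S,t]$. The probability that $|\beta_s|\ge\eps s/4$ for some $s\in[S,t]$ is at most $Ce^{-cS}$. For the second condition we apply \eqref{e_M} at the times $2^iS$. It fails with probability at most $2\sum_{i\ge0}(2^iS)^{-c}$. This proves the claim.

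On $G$ we have $\tau=S$ by \eqref{e_sector}, and $\int_S^tV\,ds\le 8K_0S^{-1/8}$ by \eqref{e_M} and \eqref{e_H}. Let $\chi$ be continuous with values in $[0,1]$, equal to $0$ on $(-\infty,\eps/2]$ and to $1$ on $[\eps,\infty)$. Put $\tilde v_n=\chi(\theta/r)v$, extended by zero to all $p\in\R$. From \eqref{e_main} and \eqref{e_UI} we obtain
\begin{equation}\label{e_main2}
\Theta_n=\int_0^\infty\omega_n(b)\,\E^b\big[\tilde v_n(S,2S+b,p_S)\big]\,db+o_S(1).
\end{equation}

We now show that the law of $p_S$ under $\PP^b$ converges weakly as $n\to\infty$, to a limit that depends only on $S$, $b$ and $\eps$. Take $S'>S$. Let $\bar p$ solve \eqref{e_sde} on $[S,S']$ with the same $z_\cdot$ and $W$, starting from $\bar p_{S'}=0$. The Lipschitz bound, the inequality $\int_S^\infty r_s^{-2}ds\le1/(4S)$, and Gronwall's lemma give
\[
\E^b|p_S-\bar p_S|^2\le C\,\E^b\,p_{S'}^2\le C\big(p_n^2+S'^{-2}\big),
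\]
and $p_n^2\le2/t_n\to0$. The law of $\bar p_S$ depends only on the law of $z_\cdot$ on $[S,S']$. The latter converges in total variation to that of a Bessel process started from $b$. Indeed, its density with respect to killed Brownian motion is
\[
H(t-S';z,z_{S'})/H(t-S;z,b)\to z_{S'}/b,
\]
and Scheff\'e's lemma applies. Letting $n\to\infty$ and then $S'\to\infty$ proves the convergence.

For fixed $b$, the functions $\tilde v_n(S,2S+b,\cdot)$ converge uniformly to a continuous function determined by $\psi$. By dominated convergence, the integral in \eqref{e_main2} tends to a finite number $I(S)$ that depends only on $\psi$, $S$ and $\eps$. Thus
\[
\limsup_{n\to\infty}|\Theta_n-I(S)|=o_S(1).
\]
It follows that $\Theta_n$ and $I(S)$ converge to the same finite limit $I$. Any two sequences allowed in the lemma can be treated with a common $\eps$, so $I$ depends only on $\psi$.

To see that $I>0$, fix $S$ large, and keep in \eqref{e_main} only the event $G$ and the values $b\in[1,2]$. The endpoint then lies in a fixed compact subset of $\Omega$, where $\psi(S,\cdot)$ is bounded below. Hence $\liminf\Theta_n>0$. Since $r_n\sim2t_n$, the lemma holds with $\Lambda=I/(4\sqrt\pi)$. \qed

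\section{A super-solution with a reflected wave}\label{s_super}

It remains to prove Lemma~\ref{l_super}. A radial super-solution has the wrong normal derivative at $\theta=\theta_*$, so we add a reflected wave to it.

In this section, set $y=r-2t+3\log t$ and $\nu=t+2\sqrt t$, and define
\[
\Psi(t,r)=\frac{e^{2t-r}}r\,\frac y{t^{3/2}}\exp\Big(-\frac{13}{\sqrt t}-\frac{y^2}{4\nu}\Big).
\]
We work in the region $\{t\ge t_0,\ y\ge4\}$ with $t_0$ large, so that $r\ge t$ there. With $\gamma=y/(2\nu)$, a direct computation gives
\begin{equation}\label{e_Psi}
\frac{\Psi_t-\Psi_{rr}-\frac2r\Psi_r-\Psi}\Psi
=\frac3{2\nu}-\frac3{2t}+\frac{13}{2t^{3/2}}+\frac{\gamma^2}{\sqrt t}-\frac{3\gamma}t+\frac3{ty}\ \ge\ t^{-3/2}.
\end{equation}
Here we used $\frac3{2\nu}-\frac3{2t}\ge-3t^{-3/2}$ and $\gamma^2t^{-1/2}-3\gamma/t\ge-\frac94t^{-3/2}$. Moreover, $\lambda:=-\Psi_r/\Psi=1+1/r-1/y+\gamma$ satisfies $3/4\le\lambda\le r$, and
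\[
\frac{\Psi_{rr}}\Psi=\lambda^2+\frac1{r^2}-\frac1{y^2}-\frac1{2\nu}\in[0,2\lambda^2].
\]

Let $\tilde r=r+\frac32(\theta-\theta_*)$ and
\[
\overline\psi=\Psi(t,r)+2\Psi(t,\tilde r),\qquad\text{so that}\quad\Psi(t,r)\le\overline\psi\le3\Psi(t,r).
\]
By Lemma~\ref{l_polar}, $|\nabla\tilde r|^2=\frac{13}4+3q$ and $L\tilde r=2/r\ge2/\tilde r$. Since $\Psi_r<0$, \eqref{e_Psi} yields
\[
(\partial_t-L-1)\big[\Psi(t,\tilde r)\big]\ge-\big(\tfrac94+3q\big)\Psi_{rr}(t,\tilde r).
\]
Where $\theta\le r/8$, we have $q\le-3/4$ and the right side is non-negative. Where $\theta\ge r/8$, the bounds on $\lambda$ show that it is at least $-Cr^2e^{-r/8}\Psi(t,r)$. For large $t_0$ this is absorbed by the term $t^{-3/2}\Psi(t,r)$ from \eqref{e_Psi}, because $r\ge t$. Hence $\overline\psi_t\ge L\overline\psi+\overline\psi$.

At $\theta=\theta_*$ we have $\tilde r=r$ and
\[
\overline\psi_\theta=(3q+3)\Psi_r\le0,
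\]
which is the sign required by the Neumann condition. On $\{y=4\}$ we have $\overline\psi\ge c\sqrt t\ge1$. Finally, $D\subset\{y<4\}$ at time $t_0$ if $t_0$ is large. An admissible $\psi$ satisfies $\psi_t\le L\psi+\psi$ and $\psi\le1$. The maximum principle therefore gives
\[
\psi(t,\cdot)\le3\Psi(t+t_0,r)\qquad\text{wherever }y(t+t_0,r)\ge4 .
\]

For large $t$, we have $z\le y(t+t_0,r)\le z+C\log t$ and $\nu(t+t_0)\le2t$. This gives the first bound of the lemma where $y(t+t_0,r)\ge4$. Elsewhere $z\le C-3\log t$, and $re^z\psi\le Ct^{-2}$ because $\psi\le1$. The bound $\psi\le CB(t,r)$ follows when $r\ge t$, and it holds when $r<t$ because then $B\ge1$. \qed

\end{document}
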